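\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Int}{\operatorname{int}}

\begin{document}
\title[The range of effective fibration criteria]{Open book structures on semi-algebraic manifolds: the range of effective fibration criteria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a $C^2$ semi-algebraic map to $\R^p$ and let $W$ be a closed semi-algebraic manifold of dimension $n-1\ge p\ge2$. Dutertre, Ara\'ujo dos Santos, Chen and Andrade proved that, under a regularity condition near the zero set, $F/\|F\|$ is a locally trivial fibration on $W\setminus F^{-1}(0)$ exactly when it is a submersion. We replace their regularity condition by a necessary and sufficient one, and we determine the dimensions in which such a criterion can be effective. For submersions $F/\|F\|$, topological local triviality is decidable if and only if $n-p\le3$. The same holds for $C^2$ local triviality, except that for $n-p=4$ our proof needs the smooth Poincar\'e conjecture. We also show that the original conditions characterize the fibrations that are stable under small changes of coordinates in the target, and that the existence of Milnor's fibration is undecidable for real polynomial germs with critical set of dimension at most one.
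\end{abstract}
\maketitle

\section{Introduction}

Milnor \cite{Mi} showed that a real analytic germ $F:(\R^n,0)\to(\R^p,0)$ with an isolated critical point fibers the complement of its link over $S^{p-1}$, and that $F/\|F\|$ need not be a fibration. Sufficient conditions for $F/\|F\|$ to be one were given in \cite{ACT1} for non-isolated singularities, and in \cite{NZ,ACT2} for large spheres.

Dutertre, Ara\'ujo dos Santos, Chen and Andrade \cite{DACA} placed these results in one setting. Let $W$ be a smooth closed semi-algebraic submanifold of a Euclidean space, of dimension $n-1\ge p\ge2$, and let $F$ be a $C^2$ semi-algebraic map from that space to $\R^p$. Put $V=W\cap F^{-1}(0)$, let $\Sigma_F^W$ be the critical set of $F_{|W}$, and consider
$$\bar F=\frac{F}{\|F\|}:W\setminus V\longrightarrow S^{p-1}.$$
Their conditions are:
\begin{itemize}
\item[(a)] the closure of $\Sigma_F^W\setminus V$ does not meet $V$;
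\item[(b)] $\bar F$ is a submersion.
\end{itemize}
Their fibration theorem \cite[Theorem 2.1]{DACA} states that, under (a), $\bar F$ is a $C^2$ locally trivial fibration if and only if (b) holds.

Both conditions can be checked by quantifier elimination. Condition (b) is necessary, but (a) is not. So one would like to replace (a) by a condition which is necessary and can still be checked. The answer depends on the dimension
$$d=n-p$$
of the \emph{pages} $M_\theta=\bar F^{-1}(\theta)$. For $d=1$ there are exact criteria for algebraic maps \cite{TZ,JT}, and an algorithm for polynomials in two variables \cite{DJT}. Ishikawa and Nguyen treated polynomial maps with $d=2$ \cite{IN1}, and the homotopy lifting property \cite{IN2}. Meigniez \cite{Me} gave criteria for arbitrary submersions, which are not effective.

In this paper we treat all $n$ and $p$. Algorithms receive $W$ and $F$ as semi-algebraic formulas with real algebraic coefficients.

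\begin{theorem}\label{t:main}
Fix $n>p\ge2$. There is an algorithm which decides, for pairs $(W,F)$ satisfying \textup{(b)}, whether $\bar F$ is a topological locally trivial fibration if and only if $d\le3$. More precisely:
\begin{enumerate}
\item If $d\le3$, then under \textup{(b)} topological and $C^2$ local triviality are equivalent. They hold if and only if finitely many triangulated $d$-dimensional cobordisms, computable from $(W,F)$, are products, and this is decidable.
\item If $d\ge4$, there is a computable sequence $(W_i,F_i)$ satisfying \textup{(b)}, with $F_i$ polynomial, as follows. If the $i$-th Turing machine halts, then $\bar F_i$ is a trivial topological bundle with fiber $\R^d$, and it is smoothly trivial when $d\ge5$. Otherwise two of its pages have non-isomorphic fundamental groups.
\end{enumerate}
\end{theorem}

Part (1) rests on a fibration theorem without Condition (a), valid in all dimensions (Theorem \ref{t:fibration}). Its proof is an engulfing argument in the manner of \cite[Essay II]{KS} and \cite{Me}. We also identify what Condition (a) detects: (a) and (b) hold exactly when the fibration survives all $C^1$-small changes of coordinates in the target (Theorem \ref{t:stable}).

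The hardest case of part (2) is $d=4$. It needs homology $4$-spheres whose simple connectivity is undecidable, and we construct them in Proposition \ref{p:groups}. In higher dimensions such spheres are due to Novikov \cite{VKF}. For related problems in dimension four see \cite{GGS,KLR} and the recent preprints \cite{Ren,Un}. We use none of these works, and we claim no priority for Proposition \ref{p:groups} itself.

One case is not settled unconditionally, namely $C^2$ triviality for $d=4$. There we prove only that an algorithm would imply the existence of an exotic $4$-sphere (Remark \ref{r:smooth}).

The paper is organized as follows. Section \ref{s:fib} contains the fibration theorems. Sections \ref{s:low} and \ref{s:high} prove the two parts of Theorem \ref{t:main}. The last section deals with polynomial maps on round spheres, in the local and global settings.

\section{Fibration structure}\label{s:fib}

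\subsection{Vanishing cobordisms}
Assume (b). Pages are allowed to be empty. The critical points of $\|F\|$ on the pages are the points of $\Sigma_F^W\setminus V$. By the semi-algebraic Sard theorem, $\|F\|$ has finitely many critical values on $M_\theta$. Let $2\delta(\theta)$ be the minimum of $1$ and these values. Then $\delta$ is a positive semi-algebraic function. The set $M_\theta^\varepsilon=M_\theta\cap\{\|F\|\ge\varepsilon\}$ is compact for every $\varepsilon>0$.

Let $\Omega$ be the set of pairs $(\theta,b)$ such that $\delta(\theta)$ is a regular value of $\|F\|$ on $M_b$. By compactness, $(\theta,b)\in\Omega$ for all $b$ close to a given $\theta$. For $(\theta,b)\in\Omega$ define the \emph{vanishing cobordism}
$$C(\theta,b)=M_b\cap\{\varepsilon\le\|F\|\le\delta(\theta)\},\qquad \varepsilon=\tfrac12\min\{\delta(\theta),\delta(b)\}.$$
Its boundary consists of the level $N$, where $\|F\|=\delta(\theta)$, and the level $N'$, where $\|F\|=\varepsilon$. There is no critical value in $(0,\varepsilon]$, so
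$$C(\theta,b)\setminus N'\cong M_b\cap\{\|F\|\le\delta(\theta)\}\quad\text{relative to }N.$$
For $r\in\{0,2\}$ consider the following conditions.
\begin{itemize}
\item[(c$_r$)] For every $\theta$, and all $b$ in some neighborhood of $\theta$, the manifold $C(\theta,b)\setminus N'$ is $C^r$-isomorphic to $N\times[0,\infty)$.
\item[(h)] For every $\theta$, and all $b$ in some neighborhood of $\theta$, the cobordism $C(\theta,b)$ is an $h$-cobordism.
\end{itemize}

\begin{lemma}\label{l:product}
A compact cobordism $(C;N,N')$ of dimension $d\le3$ is a product if and only if $H_*(C,N;\Z/2)=0$ and, when $d=3$, the inclusion $N\subset C$ is bijective on the fundamental groups of components.
\end{lemma}

\begin{proof}
Only sufficiency needs proof, and we may assume $C$ connected. For $d\le2$ use the classification of curves and surfaces. Let $d=3$. By duality $H_*(C,N';\Z/2)=0$, so $N'$ is connected and $\chi(N')=\chi(N)$. If $\chi(N)\le0$, the claim is \cite[Theorem 10.2]{He} together with the Poincar\'e conjecture \cite{MT}. If $N=S^2$, it is the Poincar\'e conjecture. If $N=\R P^2$, the universal cover of $C$ is $S^2\times[0,1]$. The deck transformation extends to an involution of $S^3$ with two fixed points, which is standard by \cite{Li}. Finally, homeomorphic $3$-manifolds are diffeomorphic.
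\end{proof}

\begin{lemma}\label{l:implications}
Under \textup{(b)} we have \textup{(a)} $\Rightarrow$ \textup{(c$_2$)} $\Rightarrow$ \textup{(c$_0$)} $\Rightarrow$ \textup{(h)}. If $d\ne4$, then \textup{(h)} $\Rightarrow$ \textup{(c$_2$)}.
\end{lemma}

\begin{proof}
Under (a), the set $(\Sigma_F^W\setminus V)\cap\{\|F\|\le\delta(\theta)\}$ is compact. It misses $M_\theta$, so it misses the nearby pages, and $C(\theta,b)$ is a product for $b$ near $\theta$.

Suppose that $C\setminus N'\cong N\times[0,\infty)$. Then $N\subset C$ is a homotopy equivalence. The sets $A_i=N\times[i,\infty)$ form a basis of neighborhoods of infinity in $C\setminus N'$, and so do the collars of $N'$ with $N'$ removed. Choose two nested such collars $U,U'$ with $A_0\supset U\supset A_i\supset U'$. The inclusions $U'\subset U$ and $A_i\subset A_0$ are homotopy equivalences, hence so is $U\subset A_0$. Thus $N'\subset C$ is a homotopy equivalence.

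The last assertion follows from Lemma \ref{l:product} if $d\le3$. For $d\ge5$ it is a theorem of Stallings: a smooth $h$-cobordism of dimension at least five is invertible, and so becomes an open collar when one end is removed. See \cite{St2} and \cite[\S3]{HJ}.
\end{proof}

\subsection{Fibration theorem}

\begin{theorem}\label{t:fibration}
The map $\bar F$ is a $C^2$ locally trivial fibration if and only if \textup{(b)} and \textup{(c$_2$)} hold. Under \textup{(b)}, it is a topological locally trivial fibration if and only if \textup{(c$_0$)} holds.
\end{theorem}

By Lemma \ref{l:implications}, this contains \cite[Theorem 2.1]{DACA}.

\begin{proof}
A $C^2$ fibration is a submersion, so we assume (b) and treat $r=0,2$ together. Fix $\theta$, and put $\delta=\delta(\theta)$ and $K=M_\theta^\delta$. By Ehresmann's theorem, over a small open coordinate ball $B$ around $\theta$ there is a $C^2$ trivialization
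$$\phi:K\times B\longrightarrow E\cap\{\|F\|\ge\delta\},\qquad E=\bar F^{-1}(B).$$
We may assume that it extends to an embedding of a neighborhood of $K$ in $M_\theta$, times $B$.

Suppose that $\bar F$ is $C^r$-trivial over $B$. Along a path from $\theta$ to $b$, the trivialization turns $\phi$ into an isotopy of a neighborhood of $K$ in $M_\theta$. The isotopy extension theorem (\cite{EK} for $r=0$) gives a $C^r$-isomorphism of pairs $(M_\theta,K)\cong(M_b,M_b^\delta)$. Since $M_\theta\setminus\Int K\cong\partial K\times[0,\infty)$, Condition (c$_r$) follows.

Conversely, suppose that the property in (c$_r$) holds for all $b\in B$. An interior collar of $K$ gives compact domains $K_s$, for $0<s<1$, with $K_s\subset\Int K_{s'}$ for $s<s'$ and with union $\Int K$. Put $T_s=\phi(K_s\times B)$. Call a map \emph{fibered} if it commutes with $\bar F$.

\smallskip
\noindent\emph{Claim.} Let $L\subset E$ be compact, $P\subset B$ a compact polyhedron, and $s<s'$. There is a fibered $C^r$ automorphism $g$ of $E$ which is the identity on $T_s$ and maps $L\cap\bar F^{-1}(P)$ into $\Int T_{s'}$.

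\smallskip
We use induction on $k=\dim P$, starting with $P=\emptyset$. Fix $s<\sigma<s'$ and let $b\in P$. By (c$_r$), there is a compactly supported isotopy of $M_b$, stationary near $T_s\cap M_b$, which moves $L\cap M_b$ into $\Int T_\sigma$. Its support lies in the interior of some $M_b^\varepsilon$, with $\varepsilon$ a regular value. Ehresmann's theorem lets us copy the isotopy into the nearby pages. Over a small closed ball $B_b$ around $b$, we obtain a fibered isotopy $c^b_\tau$, $0\le\tau\le1$, such that
\begin{itemize}
\item its support $S_b$ is compact and disjoint from $T_s$;
\item $c^b_1$ maps $L\cap\bar F^{-1}(B_b)$ into $\Int T_\sigma$.
\end{itemize}
Subdivide $P$ so that each $k$-simplex $\Delta$ lies in the interior of some $B_{b(\Delta)}$. Put $L'=L\cup\bigcup_\Delta S_{b(\Delta)}$.

By induction there is a fibered automorphism $g'$, equal to the identity on $T_\sigma$, which maps the part of $L'$ over the $(k-1)$-skeleton into $\Int T_{s'}$. By compactness it does the same over an open neighborhood $O$ of that skeleton. The compact sets $\Delta\setminus O$ are pairwise disjoint. Choose smooth functions $\beta_\Delta:B\to[0,1]$ with disjoint supports, such that $\beta_\Delta$ is supported in $\Int B_{b(\Delta)}$ and equals $1$ on $\Delta\setminus O$. Let $g''$ act on the page over $b\in\operatorname{supp}\beta_\Delta$ by $c^{b(\Delta)}_{\beta_\Delta(b)}$, and by the identity elsewhere. Then $g''(L)\subset L'$, and over $P\setminus O$ the map $g''$ sends $L$ into $T_\sigma$. So $g=g'g''$ proves the claim.

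Now take a compact exhaustion $(L_j)$ of $E$ and an increasing sequence $s_j\to1$. Put $h_0=\mathrm{id}$. By the claim, choose $g_j$ which is the identity on $T_{s_j}$ and maps $h_j^{-1}(L_{j+1})$ into $T_{s_{j+1}}$. Put $h_{j+1}=h_jg_j^{-1}$. Then $h_{j+1}=h_j$ on $T_{s_j}$, and $h_{j+1}(T_{s_{j+1}})\supset L_{j+1}$. The limit of the $h_j$ is a fibered $C^r$-isomorphism from $\phi(\Int K\times B)$ onto $E$. Hence $\bar F$ is trivial over $B$.
\end{proof}

\subsection{Stable fibrations}

\begin{theorem}\label{t:stable}
The following statements are equivalent:
\begin{itemize}
\item[(i)] Conditions \textup{(a)} and \textup{(b)} hold.
\item[(ii)] There is $\eta\in(0,1)$ such that $\overline{h\circ F}$ is a $C^2$ locally trivial fibration for every $C^2$ semi-algebraic map $h:(\R^p,0)\to(\R^p,0)$ with $\sup\|dh-I\|\le\eta$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\Lambda$ be the set of pairs $(F(x),\xi)$ with $x\in W\setminus V$ and $\xi$ a unit vector orthogonal to $dF_x(T_xW)$. Condition (b) says that $\langle\xi,y\rangle\ne0$ for all $(y,\xi)\in\Lambda$, and (a) implies that $\Lambda$ is compact.

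If (a) fails, curve selection gives a semi-algebraic arc $(y(s),\xi(s))$ in $\Lambda$ with $y\to0$ and $\langle\xi,y'\rangle=0$. The directions of $y$ and $y'$ have the same limit, so $\langle\xi,y\rangle/\|y\|\to0$. Therefore (i) is equivalent to
$$\kappa:=\inf_\Lambda\,|\langle\xi,y\rangle|/\|y\|>0.$$

A map $h$ as in (ii) is a diffeomorphism, so it preserves (a). Condition (b) for $h\circ F$ says that $\langle\xi,dh_y^{-1}h(y)\rangle\ne0$ on $\Lambda$. Since $\|dh_y^{-1}h(y)-y\|\le2\eta\|y\|/(1-\eta)$, this holds for small $\eta$ when $\kappa>0$. Thus (i) implies (ii).

If $\kappa=0$, fix a $C^2$ semi-algebraic function $\chi$ equal to $1$ near $0$ and to $0$ on $[1/2,\infty)$. For $(y,\xi)\in\Lambda$ put
$$h(z)=z-\chi\big(\|z-y\|/\|y\|\big)\,\langle\xi,y\rangle\,\xi .$$
By choosing $(y,\xi)$ we can make $\sup\|dh-I\|$ arbitrarily small. But $dh_y=I$ and $\langle\xi,h(y)\rangle=0$, so $h\circ F$ violates (b).
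\end{proof}

\section{Pages of dimension at most three}\label{s:low}

We use the Tarski--Seidenberg algorithm, semi-algebraic triangulation and Hardt's triviality theorem \cite[Chapters 5 and 9]{BCR}. The last two hold over the real algebraic numbers. The partitions and homeomorphisms they provide can be found by exhaustive search, because the required properties of a given candidate are first order.

\begin{proof}[Proof of Theorem \ref{t:main}(1)]
By Theorem \ref{t:fibration} and Lemma \ref{l:implications}, both kinds of local triviality are equivalent to (h).

The triples $(C(\theta,b);N,N')$ form a semi-algebraic family over $\Omega$, given by computable formulas. Compute a finite semi-algebraic partition $\Omega=\bigcup\Omega_j$ such that the family is topologically trivial over each $\Omega_j$. Triangulate one member $C_j$ over each $\Omega_j$. Call $j$ \emph{relevant} if some $\theta$ lies in the closure of $\{b:(\theta,b)\in\Omega_j\}$. This is a first order property, hence decidable. Condition (h) holds if and only if $C_j$ is an $h$-cobordism for every relevant $j$. By Lemma \ref{l:product}, this means that these $C_j$ are products.

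It remains to decide the conditions of Lemma \ref{l:product}. Homology is computable. So let $d=3$, with $C$ and $N$ connected, and consider $\pi_1N\to\pi_1C$. Friedl and Wilton \cite[Theorem 1]{FW} give an algorithm which, from a presentation of the group of a compact $3$-manifold, decides membership in a given finitely generated subgroup. It decides whether our map is surjective. If it is, run two searches in parallel. One looks for an inverse homomorphism. The other looks for a non-trivial element of the kernel, using the solution of the word problem in surface groups. Exactly one of them terminates.
\end{proof}

\section{Pages of dimension at least four}\label{s:high}

\subsection{Homology spheres}
We write $a^b=b^{-1}ab$ and $[a,b]=a^{-1}a^b$. By the Novikov--Boone theorem \cite[Chapter 12]{Ro}, there are a finitely presented group
$$G=\langle g_1,\ldots,g_k\mid R_1,\ldots,R_m\rangle$$
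and a computable sequence of words $w_i$ such that $w_i=1$ in $G$ exactly when the $i$-th Turing machine halts.

\begin{proposition}\label{p:groups}
From a word $w$ in the $g_i$ one can compute a finite presentation of a group $\Gamma_w$ such that:
\begin{enumerate}
\item for every $d\ge4$, $\Gamma_w$ is the fundamental group of a smooth homology $d$-sphere;
\item $\Gamma_w$ is trivial if and only if $w=1$ in $G$.
\end{enumerate}
\end{proposition}

A homology $4$-sphere leaves little room for relations, so we make one relator imply many commutation relations. These encode $G$ through Mihailova's subgroup of a product of two free groups \cite{Mih}.

We use two groups of smooth $2$-knots, each normally generated by a meridian $\mu$ (see \cite{Ze}).
\begin{itemize}
\item The group $\mathcal K$ of the spun trefoil is the trefoil group. It contains a longitude $\lambda$, with $\langle\mu,\lambda\rangle\cong\Z^2$.
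\item The group of the $2$-twist-spun trefoil is $\mathcal D=\langle\mu,u\mid u^3=1,\ u^\mu=u^{-1}\rangle$.
\end{itemize}

Form the free product of the following groups:
\begin{itemize}
\item an infinite cyclic group $\langle t\rangle$;
\item a copy $\mathcal K_0$ of $\mathcal K$, with meridian $y$ and longitude $s$;
\item $k+2$ further copies of $\mathcal K$, with longitudes $x_1,\ldots,x_k,z_1,z_2$;
\item three copies of $\mathcal D$, in which the element $u$ is called $a$, $b$, $c$.
\end{itemize}
Fix words $e_1,\ldots,e_k$ in $a,b$ which freely generate a free subgroup of $\Z/3*\Z/3$. Let $r_1,\ldots,r_q$ be the commutators
\begin{equation}\label{e:r}
[x_i,a],\qquad[x_i,b],\qquad[x_ie_i,c],\qquad[R_j(x),c],
\end{equation}
and put
$$f=[w(x),c],\qquad g=fz_1f^{-1}z_1^{-1},\qquad v_0=[z_2,g].$$
The group $\Gamma_w$ is the quotient of the free product by these relations:
\begin{itemize}
\item[(R1)] the meridians belonging to $x_1,\ldots,x_k,z_1,z_2,a,b$ equal $t$, and the meridian belonging to $c$ equals $t^2$;
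\item[(R2)] $t^s=t^2$;
\item[(R3)] $y=v_0\,r_1^{s^2}r_2^{s^4}\cdots r_q^{s^{2q}}$.
\end{itemize}

\begin{lemma}\label{l:derive}
In $\Gamma_w$ we have $r_1=\cdots=r_q=1$.
\end{lemma}

\begin{proof}
For $l\ge0$ put $t_l=t^{s^l}=t^{2^l}$. By (R1), the elements $x_i,z_1,z_2,a,b,c$ commute with $t_2$, and hence so do $v_0$ and all $r_j$. Thus $r_j^{s^{2j}}$ commutes with $t_{2j+2}$. By (R3), $y$ commutes with $t_{2q+2}$. It also commutes with $s$. Therefore $y$ commutes with $t$.

Suppose that $r_i=1$ for all $i>j$. In (R3), both $y$ and the factors to the left of $r_j^{s^{2j}}$ commute with $t_{2j}$. So $r_j^{s^{2j}}$ commutes with $t_{2j}$, which means that $r_j$ commutes with $t$.

By (R1) and \eqref{e:r} we can write $r_j=[\ell,u]$, where for some $\tau\in\{t,t^2\}$ the element $\ell$ commutes with $\tau$, while $u^3=1$ and $u^\tau=u^{-1}$. Then $\ell^u=\ell r_j$ commutes with $\tau$, so $\ell$ commutes with $u\tau u^{-1}$. Hence $\ell$ commutes with $\tau^{-1}u\tau u^{-1}=u^{-2}=u$. So $r_j=1$, and the lemma follows by descending induction.
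\end{proof}

\begin{proof}[Proof of Proposition \ref{p:groups}]
(1) Surgery on a $2$-knot gives a closed $4$-manifold with the homology of $S^1\times S^3$, whose fundamental group is the knot group. Take the connected sum of $S^1\times S^3$ and one such manifold for each knot group above. It has $H_2=0$, and $H_1\cong\Z^{k+7}$ with basis $t$ and the meridians. The right-hand side of (R3) is a product of commutators, so the $k+7$ relators in (R1)--(R3) also form a basis of $H_1$. Surgery on circles representing them gives a manifold $M$ with $\pi_1M=\Gamma_w$, $H_1M=0$ and $\chi(M)=2$. This is a homology $4$-sphere. For $d\ge5$, remove an open ball from $M$, multiply by $D^{d-3}$, and take the boundary.

(2) Suppose that $w=1$ in $G$. By Lemma \ref{l:derive}, the $x_i$ commute with the $e_j$. So conjugation by $x_ie_i$ acts on words in the $x_j$ as conjugation by $x_i$. Consequently $w(x)$ lies in the subgroup generated by the $x_ie_i$ and the $R_j(x)$, and it commutes with $c$ by the lemma. Hence $f=g=v_0=1$, and (R3) gives $y=1$. Then $\mathcal K_0$ dies, so $s=1$, and (R2) gives $t=1$. By (R1), $\Gamma_w=1$.

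Suppose now that $w\ne1$ in $G$. We construct a homomorphism from $\Gamma_w$ which does not kill $t$. Let
$$A=\big(\Phi\times(\langle a\mid a^3\rangle*\langle b\mid b^3\rangle)\big)\rtimes\langle t\rangle,$$
where $\Phi$ is free on the $x_i$, and $t$ has infinite order, fixes the $x_i$ and inverts $a$ and $b$. Let $L\subset A$ be generated by the $x_ie_i$ and the $R_j(x)$. The two coordinates of an element of $L$ have the same image in $G$ under $x_i\mapsto g_i$ and $e_i\mapsto g_i$. So $w(x)\notin L$. The element $t^2$ is central in $A$, and we can form
$$A'=A*_{L\times\langle t^2\rangle}(L\times\mathcal D),\qquad t^2=\mu,\quad c=u.$$
All the $r_j$ are trivial in $A'$. The word $f=w(x)^{-1}c^{-1}w(x)c$ is reduced in this amalgam, so $f\notin\langle t\rangle$.

Let $A'$ act on the right on $X=(\langle t\rangle\backslash A')\times\Z$, through the first factor. The points $o_i=(\langle t\rangle,i)$ are fixed by $t$. Define two further permutations of $X$:
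\begin{itemize}
\item $z_1$ fixes every $o_i$, and adds $1$ to the second coordinate of every other point;
\item $z_2$ exchanges $o_{2i}$ and $o_{2i+1}$ for all $i$, and fixes every other point.
\end{itemize}
Both commute with $t$. Since $f\notin\langle t\rangle$, the permutation $g$ sends $o_i$ to $o_{i+1}$. Hence $v_0=z_2^{-1}z_2^g$ is supported on $\{o_i\}$ and sends $o_{2i}$ to $o_{2i+2}$. So $v_0$ has infinite order and commutes with $t$.

Let $H=\operatorname{Sym}(X)\times\Z^{k+3}$, where the second factor records the exponent sums of $t,x_1,\ldots,x_k,z_1,z_2$. In $H$, the element $t$ generates a subgroup isomorphic to $\Z^2$ with each of $x_1,\ldots,x_k,z_1,z_2,v_0$. Form
$$H'=H*_{\langle t,v_0\rangle}\big(\langle t,s\mid t^s=t^2\rangle\times\langle v_0\rangle\big).$$
There $\langle v_0,s\rangle\cong\Z^2$. Finally, amalgamate $H'$ with copies of $\mathcal K$ along their peripheral subgroups, identifying $(\mu,\lambda)$ with $(t,x_i)$, with $(t,z_j)$, and with $(v_0,s)$. In the resulting group, (R1)--(R3) hold with $y=v_0$, and $t\ne1$.
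\end{proof}

\subsection{The maps}

\begin{proof}[Proof of Theorem \ref{t:main}(2)]
Put $w=w_i$. By Proposition \ref{p:groups} and Nash's theorem \cite[Chapter 14]{BCR}, there is a smooth compact semi-algebraic homology $d$-sphere $M\subset\R^l$ with group $\Gamma_w$. By Hardt's theorem and Tarski's principle, it can be defined over the real algebraic numbers. We can find one by exhaustive search: smoothness is certified by the Jacobian criterion, homology is computed from a triangulation, and an isomorphism between finite presentations is found whenever one exists. Assume that $0\in M$, and choose another point $o\in M$ with algebraic coordinates.

Let $W$ be the blow-up of $M\times S^{p-1}$ along $\{0\}\times\{\theta_1=0\}$. It is the closure of the set of points $(x,\theta,[x:\theta_1])$ in $M\times S^{p-1}\times\R P^l$, and it is a smooth closed semi-algebraic manifold of dimension $n-1$. Embed $\R P^l$ by orthogonal projection matrices. Then $\rho=\theta_1^2/(\|x\|^2+\theta_1^2)$ extends to a coordinate function, and
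$$F=\rho\,\|x-o\|^2\,\theta$$
is polynomial. In the chart $[x:\theta_1]=[v:1]$, the set $W\setminus V$ consists of the pairs $(v,\theta)$ such that
$$\theta_1v\in M\setminus\{o\}\ \text{ if }\theta_1\ne0,\qquad v\in T_0M\ \text{ if }\theta_1=0,$$
and $\bar F(v,\theta)=\theta$. Over $\theta_1\ne0$ this is a product. A local parametrization $\phi$ of $(M,0)$ gives the map
\begin{equation}\label{e:chart}
(\xi,\theta)\longmapsto\big(\phi(\theta_1\xi)/\theta_1,\ \theta\big),
\end{equation}
extended by $(d\phi_0(\xi),\theta)$ for $\theta_1=0$. It is a smooth chart along $\theta_1=0$. So (b) holds.

The pages are $M\setminus\{o\}$ and $\R^d$. If $w\ne1$, their fundamental groups are $\Gamma_w\ne1$ and $1$.

If $w=1$, then $M$ is a homotopy sphere. For $d\ge5$ there is a diffeomorphism $\phi:\R^d\to M\setminus\{o\}$ with $\phi(0)=0$ \cite{St1}. For $d=4$, $M$ is homeomorphic to $S^4$ \cite{Fr}. By the Schoenflies theorem \cite{Br}, a smooth parametrization of a small closed ball around $0$ then extends to a homeomorphism $\phi:\R^4\to M\setminus\{o\}$. In both cases \eqref{e:chart} is a global trivialization of $\bar F$, and it is smooth if $\phi$ is a diffeomorphism.
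\end{proof}

\begin{remark}\label{r:smooth}
For $d=4$, the trivialization above is smooth whenever $M$ is diffeomorphic to $S^4$. So either $C^2$ local triviality is undecidable for $d=4$ as well, or one of the manifolds $M$ is an exotic $4$-sphere.
\end{remark}

\section{Open book structures of polynomial maps}

Let $F:\R^n\to\R^p$ be a homogeneous polynomial map and $W=S^{n-1}$. The map $\bar F$ is then the same on all spheres centered at the origin, so the local and global settings coincide. If $0$ is an isolated critical point, then (a) holds and the existence of Milnor's fibration is decided by (b). This fails as soon as the critical set may be a curve.

\begin{theorem}\label{t:germs}
Let $p\ge2$ and $n\ge p+6$. No algorithm decides whether $\bar F$ is a locally trivial fibration on $S^{n-1}\setminus V$, for homogeneous polynomial maps $F:\R^n\to\R^p$ with rational coefficients. This remains true if \textup{(b)} holds, $F^{-1}(0)$ is a linear subspace of codimension $p$, and the critical set of $F$ lies in two lines.
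\end{theorem}

\begin{proof}
We proceed in four steps. The antipodal doubling used below goes back to Looijenga \cite{Lo}.

\smallskip
\emph{Step 1: a hypersurface.} Take a homology $(d-1)$-sphere $\Sigma$ with group $\Gamma_w$. Since $d-1\ge5$, we may change it by a homotopy sphere so that it bounds a contractible manifold \cite[Theorem 3]{Ke}. The double of that manifold is $S^d$, so $\Sigma$ embeds in $\R^d$. In the closed unit ball $B\subset\R^d$, take the connected sum of the disc $\{x_1=0\}$ with two antipodal copies of $\Sigma$. The result is the regular zero set of a smooth odd function equal to $x_1$ near $\partial B$.

By $C^1$ approximation there is an odd rational polynomial $g=x_1+(1-\|x\|^2)h(x)$ such that $0$ is a regular value of $g$ on $B$, and $Y=B\cap\{g=0\}$ is acyclic with $\pi_1Y\cong\Gamma_w*\Gamma_w$. We find one by exhaustive search.

If $\Gamma_w=1$, then $Y$ is contractible. So are its two sides in $B$, by van Kampen's theorem and Mayer--Vietoris. Each side is a simply connected relative $h$-cobordism of dimension $d\ge6$ from a hemisphere of $\partial B$ to $Y$, hence a product. It follows that there is a diffeomorphism $\phi$ of $B$ with $g\circ\phi=\beta x_1$, where $\beta>0$ is smooth.

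\smallskip
\emph{Step 2: a map on $\R^{n-1}$.} Fix an odd integer $e\ge\max(3,\deg g)$. For $(x,y)\in\R^d\times\R^{p-1}$ put $\varrho=\|(x,y)\|$ and
$$Q=\varrho^e g(x/\varrho),\qquad P=(y,Q),\qquad L=(y,x_1).$$
Since $g$ is odd, $Q$ is a homogeneous polynomial. We have $Q(x,0)=\|x\|^{e-1}x_1$. Hence $P^{-1}(0)=\ker L$, and $P$ is a submersion at the non-zero points of $\ker L$.

The map $P/\|P\|$ is a submersion. Otherwise some non-zero combination $\langle\xi,y\rangle+cQ$ vanishes, together with its differential, at a point outside $\ker L$. Then $c\ne0$, and Euler's identity gives $Q=0$, so $y\ne0$. At such a point $\partial_xQ\ne0$, because $0$ is a regular value of $g$. This is a contradiction.

The pages of $P/\|P\|$ over the two poles $(0,\pm1)$ are half-spaces. Its pages over the equator are diffeomorphic to $\Int Y\times\R$.

Suppose that $\Gamma_w=1$. Define $\alpha>0$ by $\alpha^2=(1-\|\phi(x)\|^2)/(1-\|x\|^2)$. Then $\hat\phi(x,y)=(\phi(x),\alpha y)$ is a diffeomorphism of $S^{n-2}$. For $\omega=(x,y)\in S^{n-2}$ and $r>0$,
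$$P(r\hat\phi(\omega))=r\alpha\,(y,\sigma x_1),\qquad\sigma=r^{e-1}\beta/\alpha.$$
Let $A_\sigma$ be the linear map which multiplies $x_1$ by $\sigma$. The map $r\omega\mapsto\sigma A_\sigma\omega/\|A_\sigma\omega\|$ is a diffeomorphism of $\R^{n-1}\setminus\{0\}$. Composing its inverse with $r\omega\mapsto r\hat\phi(\omega)$ gives a diffeomorphism $\Psi$ of $\R^{n-1}\setminus\{0\}$ such that $P\circ\Psi$ is a positive multiple of $L$.

\smallskip
\emph{Step 3: homogenization.} Let $o\in\ker L$ be the unit vector on the $x_2$-axis, so that $dP_o=L$. For $(\omega,z)\in\R^{n-1}\times\R$ put
$$F(\omega,z)=\|\omega\|^{2e+2}\,z^{-1}P\big(o+z\omega/\|\omega\|^2\big).$$
This is a homogeneous polynomial map which vanishes on $\{\omega=0\}$. We may therefore replace the sphere by the cylinder $Z=S^{n-2}\times\R$. There $F=P(o+z\omega)/z$ for $z\ne0$, and $F=L\omega$ for $z=0$.

The map $(\omega,z)\mapsto o+z\omega$ identifies each of the halves $\{\pm z>0\}$ of $Z$ with $\R^{n-1}\setminus\{o\}$. By Step 2, $F$ satisfies (b), and $F^{-1}(0)=\{L\omega=0\}$. By homogeneity and (b), all critical points of $F$ lie in $F^{-1}(0)$. They therefore lie on the line $\{\omega=0\}$ or on the line through $(-o,1)$.

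\smallskip
\emph{Step 4: the two cases.} The page of $\bar F$ over $\theta$ is the union of the pages of $P/\|P\|$ over $\theta$ and $-\theta$, joined along a contractible two-sided hypersurface in $\{z=0\}$. It is simply connected over a pole, and has group $\pi_1Y*\pi_1Y$ over the equator. So $\bar F$ is not a fibration if $\Gamma_w\ne1$.

If $\Gamma_w=1$, put $o'=\Psi^{-1}(o)\in\ker L$ and write $\Psi(o'+z\omega)=o+z\,\gamma(\omega,z)$, with $\gamma$ smooth and nowhere zero. The map
$$(\omega,z)\longmapsto\big(\gamma/\|\gamma\|,\ z\|\gamma\|\big)$$
is a diffeomorphism of $Z\setminus\{L\omega=0\}$. It transforms $F$ into a positive multiple of $L\omega$. So $\bar F$ is isomorphic to $L\omega/\|L\omega\|$, which is a trivial smooth bundle. The theorem follows from Proposition \ref{p:groups}.
\end{proof}

\begin{thebibliography}{DACA}

\bibitem[ACT1]{ACT1} R. Ara\'ujo dos Santos, Y. Chen, M. Tib\u ar, \emph{Singular open book structures from real mappings}, Cent. Eur. J. Math. 11 (2013), 817--828.

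\bibitem[ACT2]{ACT2} R. Ara\'ujo dos Santos, Y. Chen, M. Tib\u ar, \emph{Real polynomial maps and singular open books at infinity}, Math. Scand. 118 (2016), 57--69.

\bibitem[BCR]{BCR} J. Bochnak, M. Coste, M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem[Br]{Br} M. Brown, \emph{A proof of the generalized Schoenflies theorem}, Bull. Amer. Math. Soc. 66 (1960), 74--76.

\bibitem[DJT]{DJT} L. R. G. Dias, C. Joi\c ta, M. Tib\u ar, \emph{Atypical points at infinity and algorithmic detection of the bifurcation locus of real polynomials}, arXiv:2004.08099.

\bibitem[DACA]{DACA} N. Dutertre, R. Ara\'ujo dos Santos, Y. Chen, A. Andrade, \emph{Open book structures on semi-algebraic manifolds}, arXiv:1409.4316.

\bibitem[EK]{EK} R. D. Edwards, R. C. Kirby, \emph{Deformations of spaces of imbeddings}, Ann. of Math. 93 (1971), 63--88.

\bibitem[Fr]{Fr} M. H. Freedman, \emph{The topology of four-dimensional manifolds}, J. Differential Geom. 17 (1982), 357--453.

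\bibitem[FW]{FW} S. Friedl, H. Wilton, \emph{The membership problem for $3$-manifold groups is solvable}, arXiv:1401.2648.

\bibitem[GGS]{GGS} F. Gonz\'alez-Acu\~na, C. McA. Gordon, J. Simon, \emph{Unsolvable problems about higher-dimensional knots and related groups}, arXiv:0908.4009.

\bibitem[HJ]{HJ} J.-C. Hausmann, B. Jahren, \emph{A simplification problem in manifold theory}, arXiv:1802.03186.

\bibitem[He]{He} J. Hempel, \emph{$3$-manifolds}, Ann. of Math. Studies 86, Princeton, 1976.

\bibitem[IN1]{IN1} M. Ishikawa, T.-T. Nguyen, \emph{Atypical values at infinity of real polynomial maps with $2$-dimensional fibers}, arXiv:2404.12709.

\bibitem[IN2]{IN2} M. Ishikawa, T.-T. Nguyen, \emph{Relative homotopy groups and Serre fibrations for polynomial maps}, arXiv:2208.10055.

\bibitem[JT]{JT} C. Joi\c ta, M. Tib\u ar, \emph{Bifurcation values of families of real curves}, arXiv:1403.4808.

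\bibitem[KLR]{KLR} M. Kegel, S. Y. Li, Q. Ren, \emph{Small undecidable groups and unrecognizable $4$-manifolds}, arXiv:2609.10461.

\bibitem[Ke]{Ke} M. Kervaire, \emph{Smooth homology spheres and their fundamental groups}, Trans. Amer. Math. Soc. 144 (1969), 67--72.

\bibitem[KS]{KS} R. C. Kirby, L. C. Siebenmann, \emph{Foundational essays on topological manifolds, smoothings, and triangulations}, Ann. of Math. Studies 88, Princeton, 1977.

\bibitem[Li]{Li} G. R. Livesay, \emph{Involutions with two fixed points on the three-sphere}, Ann. of Math. 78 (1963), 582--593.

\bibitem[Lo]{Lo} E. Looijenga, \emph{A note on polynomial isolated singularities}, Indag. Math. 33 (1971), 418--421.

\bibitem[Me]{Me} G. Meigniez, \emph{Submersions, fibrations and bundles}, Trans. Amer. Math. Soc. 354 (2002), 3771--3787.

\bibitem[Mih]{Mih} K. A. Mihailova, \emph{The occurrence problem for direct products of groups}, Dokl. Akad. Nauk SSSR 119 (1958), 1103--1105.

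\bibitem[Mi]{Mi} J. Milnor, \emph{Singular points of complex hypersurfaces}, Ann. of Math. Studies 61, Princeton, 1968.

\bibitem[MT]{MT} J. Morgan, G. Tian, \emph{Ricci flow and the Poincar\'e conjecture}, Clay Math. Monogr. 3, Amer. Math. Soc., 2007.

\bibitem[NZ]{NZ} A. N\'emethi, A. Zaharia, \emph{Milnor fibration at infinity}, Indag. Math. (N.S.) 3 (1992), 323--335.

\bibitem[Ren]{Ren} Q. Ren, \emph{Three-relator universal group, four-relator Adian--Rabin family, and unrecognizability of $\#^2(S^2\times S^2)$}, Hexagon preprint 2611.00112 (2026).

\bibitem[Ro]{Ro} J. J. Rotman, \emph{An introduction to the theory of groups}, 4th ed., Springer, 1995.

\bibitem[St1]{St1} J. Stallings, \emph{The piecewise-linear structure of Euclidean space}, Proc. Cambridge Philos. Soc. 58 (1962), 481--488.

\bibitem[St2]{St2} J. Stallings, \emph{On infinite processes leading to differentiability in the complement of a point}, in: Differential and combinatorial topology, Princeton, 1965, 245--254.

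\bibitem[TZ]{TZ} M. Tib\u ar, A. Zaharia, \emph{Asymptotic behaviour of families of real curves}, Manuscripta Math. 99 (1999), 383--393.

\bibitem[Un]{Un} \emph{Undecidability in two-relator presentations and four-manifolds}, arXiv:2612.23192.

\bibitem[VKF]{VKF} I. A. Volodin, V. E. Kuznetsov, A. T. Fomenko, \emph{The problem of discriminating algorithmically the standard three-dimensional sphere}, Russian Math. Surveys 29 (1974), no. 5, 71--172.

\bibitem[Ze]{Ze} E. C. Zeeman, \emph{Twisting spun knots}, Trans. Amer. Math. Soc. 115 (1965), 471--495.

\end{thebibliography}
\end{document}
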